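\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\def\uu{\mathbf u}
\def\ww{\mathbf w}
\def\id{\mathrm{id}}
\def\Br{\mathrm{Br}}

\begin{document}

\title{On threshold sequences with a Sturmian encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study sequences over $k\ge5$ letters whose critical exponent takes the least
possible value $k/(k-1)$. Such a sequence is determined by its binary Pansiot
encoding. Mohammad-Noori and Currie showed that this encoding can be Sturmian for
$7\le k\le14$, and that it cannot for $k=5$. We settle all the remaining alphabet
sizes: for $k=6$ and for every $k\ge15$ we give an explicit quadratic slope whose
Sturmian sequence encodes a sequence with critical exponent $k/(k-1)$. The proof
follows individual letters across short repetitions and uses return words to
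bispecial factors for long ones. It needs no computer.
\end{abstract}

\section{Introduction}

The critical exponent of a sequence is the supremum of the ratios length/period
over its factors. Dejean~\cite{Dej} conjectured that its least value over an
alphabet of $k\ge5$ letters is $k/(k-1)$, and sequences attaining this value are
called threshold sequences. Pansiot~\cite{Pan} observed that a threshold sequence
is determined, up to a renaming of letters, by a binary sequence, its encoding.
In this paper we ask how simple the encoding can be. It is never eventually
periodic, so it has at least $m+1$ factors of each length $m$. The sequences
reaching this bound are the Sturmian ones.

Dejean's conjecture is now a theorem. It was proved by Moulin Ollagnier~\cite{MO}
for $5\le k\le11$, by Mohammad-Noori and Currie~\cite{MNC} for $12\le k\le14$, by
Carpi~\cite{Car} for $k\ge33$, and by Currie and Rampersad~\cite{CR27,CR} and
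Rao~\cite{Rao} in the remaining cases. Later work has shown that threshold words
are exponentially numerous~\cite{CMR,Pure}.

Among these proofs, that of Mohammad-Noori and Currie is the one that uses Sturmian
encodings. By a computer search they found a suitable Sturmian sequence for each
$k$ with $7\le k\le14$, and they proved that none exists for $k=5$. This leaves
the question for $k=6$ and for all $k\ge15$. To our knowledge, none of these cases
has been decided since.

Here we answer the question positively in all of them
(Theorem~\ref{thm:main}). Hence, for $k\ge5$, a threshold sequence with a Sturmian
encoding exists if and only if $k\ne5$. The slopes are explicit. For instance, for
$k=2h+2\ge16$ one may take
\[
[0;2,h,1,1,h-1,\overline{1,2h-1,1,2h}].
\]
The construction also covers the range $15\le k\le26$ without the computer searches
used in~\cite{CR,Rao}.

We use several known ideas. The description of long repetitions by permutations,
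and the use of a pair of permutations that recurs up to conjugacy, are due to
Moulin Ollagnier~\cite{MO}. Encodings with long periodic stretches, whose
permutations can be written down, appear in Carpi's proof~\cite{Car}. Following
letters from one occurrence to the next is close to the cylindric representation
used by Gorbunova and Shur~\cite{GS}. Away from a sparse set of positions, our
sequences are colourings of a Sturmian sequence by two cyclic lists of letters, as
in Hubert's description of balanced sequences~\cite{Hu}. Dolce, Dvo\v{r}\'akov\'a
and Pelantov\'a~\cite{DDP} compute the critical exponent of such colourings from
return words to bispecial factors. We apply their reduction with the symmetric
group in place of a product of two cyclic groups.

Sections~\ref{sec:sturm} and~\ref{sec:long} give a criterion for the periodic part
of the slope. The slope for $k\ge15$ is defined in Section~\ref{sec:slope} and
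analysed in Sections~\ref{sec:short} and~\ref{sec:first}. The case $k=6$ is
treated in the Appendix.

\section{Preliminaries}

We write $|v|$ for the length of a word $v$ and $|v|_0$ for its number of zeros.
Infinite sequences are written in bold and indexed from $0$. A factor $v$ of a
binary sequence $\uu$ is \emph{bispecial} if $0v$, $1v$, $v0$ and $v1$ are all
factors. If $v$ occurs at positions $r<r'$, we say that $u_r\cdots u_{r'-1}$
\emph{lies between two occurrences} of $v$. Such a word is a \emph{return word} to
$v$ when the occurrences are consecutive.

A \emph{repetition} in $\ww$ is a triple $(i,P,j)$, with $P,j\ge1$, such that
$w_r=w_{r+P}$ for $i\le r<i+j$. We call $P$ its \emph{period}. The \emph{critical
exponent} is $E(\ww)=1+\sup j/P$, the supremum being taken over all repetitions.
Throughout the paper $k\ge6$ and
\[
n=k-1 .
\]
A repetition is \emph{forbidden} if $P<nj$. Thus $E(\ww)\le k/(k-1)$ if and only
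if $\ww$ has no forbidden repetition.

Let $\uu$ be a binary sequence. Its \emph{decoding} is the sequence $\ww$ over
$\{1,\dots,k\}$ that starts with $12\cdots n$ and continues as follows. If $u_i=0$,
then $w_{i+n}=w_i$. If $u_i=1$, then $w_{i+n}$ is the letter missing from the
\emph{window} $w_i\cdots w_{i+n-1}$. Every window consists of $n$ distinct letters,
and $\uu$ is the \emph{Pansiot encoding} of $\ww$.

We identify $\{1,\dots,k\}$ with $\mathbb Z_k$ and multiply permutations as
functions. Put
\[
g=(1\,2\,\cdots\,n),\qquad x=(1\,2\,\cdots\,k),
\]
and let $\sigma$ be the morphism with $\sigma(0)=g$ and $\sigma(1)=x$. Let $f_i$ be
the permutation listing the window at $i$ and then its missing letter. By the
decoding rule,
\begin{equation}\label{eq:state}
f_{i+P}=f_i\,\sigma(u_i\cdots u_{i+P-1}).
\end{equation}
Two pairs of permutations are \emph{conjugate} if a single conjugation takes one
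pair to the other.

The decoding rule also locates the next occurrence of the letter $w_r$. It is at
$r+n$ if $u_r=0$. If $u_r=1$, it is at $r'+n$, where $r'$ is the position of the
next $1$ in $\uu$. In particular, if $\uu$ avoids $00$ and $111$, it is at
\begin{equation}\label{eq:next}
r+n,\quad r+n+1,\quad r+n+2\qquad\text{for}\quad u_ru_{r+1}=01,\ 11,\ 10,
\ \text{respectively}.
\end{equation}

Our encodings are uniformly recurrent. By~\eqref{eq:state}, each factor of $\ww$
then recurs up to a renaming of letters. \emph{We may therefore assume that any
repetition under consideration starts as far from the origin as we need.}

\section{Sturmian sequences}\label{sec:sturm}

Let $\alpha=[0;a_1,a_2,\dots]$ be irrational with $1/3<\alpha<1/2$, so that $a_1=2$,
and put $\beta=1-\alpha$. The \emph{standard words} are
\[
X_0=1,\qquad X_1=10,\qquad X_{N+1}=X_N^{a_{N+1}}X_{N-1}.
\]
They converge to the \emph{standard Sturmian sequence} $\uu$ of slope $\alpha$.
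With $q_N=|X_N|$, the fractions $|X_N|_0/q_N$ are the convergents of $\alpha$. We
recall the following facts from~\cite[Chapter~2]{Lo}.

The sequence $\uu$ is aperiodic and uniformly recurrent. Every factor $v$ satisfies
$\bigl||v|_0-\alpha|v|\bigr|<1$, so $\uu$ avoids $00$ and $111$. The distance from
a $1$ to the $r$-th next $1$ differs from $r/\beta$ by less than $1$. For $N\ge1$
there is a \emph{factorisation of level $N$},
\[
\uu=X_N^{e_0}X_{N-1}X_N^{e_1}X_{N-1}\cdots,\qquad e_t\in\{a_{N+1},a_{N+1}+1\}.
\]
We call the $e_t$ the \emph{runs} of level $N$. A run is \emph{short} if it equals
$a_{N+1}$ and \emph{long} otherwise. The distance between the runs $e_t$ and
$e_{t'}$ is $|t-t'|$.

\begin{lemma}\label{lem:runs}
Apart from initial terms, the distances between consecutive long runs of level $N$
are the runs of level $N+1$. If $a_{N+2}=1$, the distances between consecutive
short runs of level $N$ are the runs of level $N+2$, increased by one.
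\end{lemma}
\begin{proof}
In the factorisation of level $N+1$, each block $X_{N+1}$ produces one run of level
$N$. This run is long exactly when the preceding block is $X_N$. If $a_{N+2}=1$,
then $X_{N+2}=X_{N+1}X_N$. A group $X_{N+1}X_{N+2}^e$ thus produces $e+1$ runs, of
which only the second is short. \qed
\end{proof}

For $N\ge1$ and $0\le m\le a_{N+1}$, let $B(N,m)$ be the prefix of $\uu$ of length
$(m+1)q_N+q_{N-1}-2$. Note that $B(N,a_{N+1})=B(N+1,0)$.

\begin{proposition}[\cite{JV}; see also {\cite[Proposition~6.5.3]{BDPRR}}]
\label{prop:return}
The nonempty bispecial factors of $\uu$ are the words $B(N,m)$. The return words to
$B(N,m)$ are $X_N$ and $X_N^mX_{N-1}$. Its occurrences are the starting positions
of the blocks when the factorisation of level $N$ is regrouped into these two words.
\end{proposition}

Consequently, a word $p$ lying between two occurrences of $B(N,m)$ is either
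$X_N^I$ with $1\le I\le a_{N+1}+1$, or
\begin{equation}\label{eq:form}
p=X_N^{I_0}X_{N-1}\,X_N^{e_1}X_{N-1}\cdots X_N^{e_{T-1}}X_{N-1}\,X_N^{I_1},
\qquad T\ge1,\quad I_0\ge m .
\end{equation}
Here $e_1,\dots,e_{T-1}$ denote consecutive runs of level $N$, the \emph{inner
runs} of $p$.

\section{Return words to long bispecial factors}\label{sec:long}

From now on $\uu$ is a sequence as in Section~\ref{sec:sturm} and $\ww$ is its
decoding.

\begin{definition}
A bispecial factor $B$ of $\uu$ is \emph{safe} if every word $p$ that lies between
two occurrences of $B$ and satisfies $\sigma(p)=\id$ has length at least $n(|B|+n)$.
\end{definition}

The next statement is the reduction to bispecial factors from~\cite{DDP}, adapted
to decodings.

\begin{proposition}\label{prop:reduction}
If $\ww$ has a forbidden repetition $(i,P,j)$ with $j\ge n$, then $\uu$ has a
bispecial factor of length at least $j-n$ that is not safe.
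\end{proposition}
\begin{proof}
The windows at $i$ and $i+P$ coincide, so $p=u_i\cdots u_{i+P-1}$ satisfies
$\sigma(p)=\id$. Moreover, $u_r=u_{r+P}$ for $i\le r<i+j-n$. Extend this interval
maximally in both directions. Factors of period $P$ have bounded length and $i$ is
large, so the extension is stopped by a mismatch on each side. We obtain a
bispecial factor $B$ with $|B|\ge j-n$, and a cyclic shift of $p$ lies between two
of its occurrences. This shift is also mapped to $\id$, and $P<nj\le n(|B|+n)$.
\qed
\end{proof}

To recognise permutations different from the identity we look at their
discontinuities. The set of \emph{breaks} of a permutation $\pi$ is
\[
\Br(\pi)=\{t\in\mathbb Z_k:\pi(t+1)\ne\pi(t)+1\}.
\]
It is empty exactly when $\pi$ is a power of $x$. Otherwise, cutting $\mathbb Z_k$
after each break divides it into the \emph{arcs} of $\pi$. Clearly
$\Br(x^I\pi x^J)=\Br(\pi)-J$.

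\begin{lemma}\label{lem:breaks}
Let $1\le m,m'<n$.
\begin{enumerate}
\item The arcs of $g^m$ are $[1,n-m]$, $[n-m+1,n]$ and $\{k\}$.
\item The permutation $g^mx^{-1}g^{m'}$ has a break unless $m=m'=1$. It has at least
four breaks unless one of $m$, $m'$, $m+m'$ is congruent to $1$ modulo $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is immediate. For Item 2, note that $t$ is a break of $\pi\pi'$ whenever
exactly one of the conditions $t\in\Br(\pi')$ and $\pi'(t)\in\Br(\pi)$ holds. Take
$\pi=g^m$ and $\pi'=x^{-1}g^{m'}$. In $\mathbb Z_k$ we have
\[
\Br(\pi)=\{-1-m,\,-1,\,0\},\qquad \pi'(\Br(\pi'))=\{-2,\,-1,\,m'-1\}.
\]
These sets are equal only if $m=m'=1$. They share an element other than $-1$ only
if $m=1$, $m'=1$ or $m+m'=k$. \qed
\end{proof}

\begin{proposition}\label{prop:tail}
Let $y$ be a power of $g$ of order $n$, with $y\ne g^{\pm1}$, and let $1\le d<n$
satisfy $y^d=g$. Suppose that for some $M\ge1$ the following conditions hold.
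\begin{enumerate}
\item We have $q_M\ge n$ and $2\le a_{M+1}\le n-1$, and the sequence
$a_{M+2},a_{M+3},\dots$ is the periodic repetition of $1,n-2,1,n-1$.
\item The pair $\bigl(\sigma(X_M),\sigma(X_M^{a_{M+1}+1}X_{M-1})\bigr)$ is conjugate
to $(x,y)$.
\item Either $2d\ge n+2$ and $q_{M+2}\ge n^2$, or $2d\ge n+1$ and
$(a_{M+1}-2)q_M\ge n^2$.
\end{enumerate}
Then every $B(N,m)$ with $N\ge M$ is safe.
\end{proposition}
\begin{proof}
It suffices to consider $N=M,M+2,\dots$, because for these $N$ we have $a_{N+2}=1$.
Write
\[
R=X_N,\quad S=X_{N-1},\quad a=a_{N+1},\quad R'=X_{N+2}=R^aSR,\quad
\omega=a_{N+3}+2,
\]
and put $\xi=\sigma(R)$ and $\eta=\sigma(R^{a+1}S)$.

We claim that $(\xi,\eta)$ is conjugate alternately to $(x,y)$ and to $(y,x^{-1})$.
In the first case $\omega=n$ and in the second $\omega=k$, so $\omega$ is then the
order of $\eta$. Assume the claim for $N$. Since $\sigma(R')=\xi^{-1}\eta\xi$, the
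pair for $N+2$ is
\[
\bigl(\sigma(R'),\ \sigma(R')^{\omega}\xi^{-1}\bigr)=(\xi^{-1}\eta\xi,\ \xi^{-1}),
\]
which is conjugate to $(\eta,\xi^{-1})$. The map $t\mapsto-t$ conjugates
$(x^{-1},y^{-1})$ to $(x,y)$, and the claim follows. Observe also that $a+1$ is
always smaller than the order of $\xi$.

Let $p$ lie between two occurrences of $B=B(N,m)$, with $\sigma(p)=\id$. By the
last observation $p$ is not a power of $R$, so it has the form~\eqref{eq:form}. Let
$D$ be its number of short inner runs, and put $I=I_0+I_1-a-1$. Then
\begin{equation}\label{eq:identity}
\eta^{J_0}\xi^{-1}\eta^{J_1}\cdots\xi^{-1}\eta^{J_D}=\xi^{-I},
\qquad J_0+\dots+J_D=T .
\end{equation}
By Lemma~\ref{lem:runs}, $1\le J_r\le\omega$ for all $r$, and
$J_r\in\{\omega-1,\omega\}$ for $0<r<D$. We also have
\[
|p|=T|R'|+(I-D)|R|,\qquad |B|=|R'|-(a-m)|R|-2 .
\]

\emph{Case $D=0$.} No nontrivial power of $g$ is a power of $x$, so both sides
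of~\eqref{eq:identity} are the identity. Hence $T=\omega$, and $I\ge0$ because
$I\ge-a-1$ is a multiple of the order of $\xi$. As $p$ has $\omega-1$ consecutive
long runs, the two runs adjacent to them are short. If $m=a$, this forces $I_0=a$
and $I_1=0$, contradicting $I\ge0$. So $m<a$, and
$|p|\ge n|R'|\ge n(|B|+n)$.

\emph{Case $D=1$.} Suppose that $(\xi,\eta)=(x,y)$. Then $y^{J_0}x^{-1}y^{J_1}$ has
no break. By Lemma~\ref{lem:breaks}, $J_0$ and $J_1$ are both equal to $n$ or both
equal to $d$. Hence $T\ge2d$. Suppose instead that $(\xi,\eta)=(y,x^{-1})$. Then
$x^{-J_0}y^{-1}x^{-J_1}$ is a power of $g$. The only arc of length one of $y^{-1}$
is $\{k\}$, and $\{k\}$ is an arc of every nontrivial power of $g$. Hence $J_1=k$
and $T\ge n+2$.

\emph{Case $D\ge2$.} Here $T\ge\omega+1\ge n+1$. Equality throughout would give
$(\xi,\eta)=(x,y)$ and $(J_0,J_1,J_2)=(1,n-1,1)$. Then~\eqref{eq:identity} reads
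$yx^{-1}y^{-1}=x^{-I}y^{-1}x$. The right side has three breaks and, by
Lemma~\ref{lem:breaks}, the left side has at least four. So $T\ge n+2$.

For $D\ge1$ we have shown that $T\ge\min(2d,n+2)$. Let $T_0\in\{n,n+1\}$ with
$T_0<T$. At most two of the first $T_0$ inner runs are short, so
$|p|\ge T_0|R'|+(m-2)|R|$. Therefore
\[
|p|-n(|B|+n)\ \ge\ (T_0-n)|R'|+(a-2)|R|-n^2 .
\]
For $N=M$, the right side is nonnegative by Condition 3, with $T_0=n+1$ in the
first alternative and $T_0=n$ in the second. For $N>M$ take $T_0=n$, and use
$a\ge n-2\ge3$ and $|R|\ge q_{M+2}\ge n^2$. \qed
\end{proof}

\section{A Sturmian encoding for large alphabets}\label{sec:slope}

In Sections~\ref{sec:slope}--\ref{sec:first} we assume $k\ge15$, that is, $n\ge14$.
Choose $z$, $n_1$, $z_1$ and $s$ from Table~\ref{tab:param}. In each row,
\[
nz_1-zn_1=s,\qquad \frac13<\frac zn<\frac12,\qquad
\frac13\le\frac{z_1}{n_1}\le\frac12,\qquad 2\le n_1\le\frac n2-1,\qquad z\ge5 .
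\]

\begin{table}
\centering
\setlength{\tabcolsep}{8pt}
\begin{tabular}{c|c|c|c|r}
$n$ & $z$ & $n_1$ & $z_1$ & $s$\\ \hline
$2h+1$ & $h$ & $2$ & $1$ & $1$\\
$4h$ & $2h-1$ & $2h-1$ & $h-1$ & $-1$\\
$8h+2$ & $4h-1$ & $2h+1$ & $h$ & $1$\\
$8h+6$ & $4h+1$ & $2h+1$ & $h$ & $-1$
\end{tabular}
\medskip
\caption{The parameters of the construction.}\label{tab:param}
\end{table}

Put $\varepsilon=-1$ if $n$ is odd or $n\in\{14,18,22\}$. In all other cases put
$\varepsilon=1$; then $n_1\ge7$. Further, let
\[
c=k-z,\qquad \kappa=s\varepsilon,\qquad a=n_1-z_1-\varepsilon,\qquad
b=\begin{cases}z+1&\text{if }s=1,\\ n-z&\text{if }s=-1.\end{cases}
\]
Note that $c\ge9$ and $z<b<n$. Write $z/n=[0;a_1,\dots,a_K]$ with $a_K\ge2$. Its
penultimate convergent is $z_1/n_1$.

\begin{definition}\label{def:slope}
The slope associated with $k$ is
\[
\alpha_k=\begin{cases}
[0;a_1,\dots,a_K,\ a,\ b-1,\ \overline{1,n-2,1,n-1}]&\text{if }\kappa=1,\\[2pt]
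[0;a_1,\dots,a_K,\ a-1,\ 1,\ b-2,\ \overline{1,n-2,1,n-1}]&\text{if }\kappa=-1.
\end{cases}
\]
We put $M=K+1$ in the first case and $M=K+2$ in the second.
\end{definition}

Let $\alpha=\alpha_k$, $U=X_K$ and $V=X_{K-1}$. Thus $|U|=n$, $|U|_0=z$, $|V|=n_1$
and $|V|_0=z_1$. The slope lies strictly between $z/n$ and $z_1/n_1$, so
$\delta=n\alpha-z$ has sign $s$ and $|\delta|<1/2$. A run of level $K$ equals $a$
or $a+\kappa$. We call it \emph{ordinary} or \emph{exceptional} accordingly.

A factor of length $n$ has $z$ or $z+s$ zeros. In the second case its starting
position is called \emph{singular}. Suppose that the same factor of length $n$
occurs at $r$ and at $r'>r$, and let $p=u_r\cdots u_{r'-1}$. Summing the numbers of
zeros over all starting positions in $[r,r')$, we find that this interval contains
$s(n|p|_0-z|p|)$ singular positions.

By Proposition~\ref{prop:return}, the word $U$ occurs at the start of every block
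of level $K$. So a block $U$ contains no singular position, while a block $V$
contains exactly one, at a fixed positive offset.

We call $\tau$ a \emph{defect} if $\tau+1$ is singular, and we number the defects
$\tau_t$ consecutively. The inequality $u_r\ne u_{r+n}$ holds exactly when
$r\in\{\tau,\tau+1\}$ for a defect $\tau$. Since $\uu$ avoids $00$ and $111$,
\begin{equation}\label{eq:local}
\bigl(u_{\tau-2}\cdots u_{\tau+3},\ \ u_{\tau+n-2}\cdots u_{\tau+n+3}\bigr)=
\begin{cases}(011010,\ 010110)&\text{if }s=1,\\
(010110,\ 011010)&\text{if }s=-1.\end{cases}
\end{equation}
The \emph{gap} $\tau_{t+1}-\tau_t$ equals $G=n_1+an$ or $G+\kappa n$, according as
the corresponding run is ordinary or exceptional. We use the same two adjectives
for gaps, and let $G_{\max}$ be the larger of the two values.

\begin{example}\label{ex:gaps}
For $k=15$ we get $z=5$, $c=10$, $V=101$, $U=(101)^410$ and
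$\alpha_{15}=[0;2,1,4,3,8,\overline{1,12,1,13}]$. The ordinary and exceptional gaps
are $45$ and $59$. They are $77$ and $59$ for $n=18$, and $93$ and $115$ for $n=22$.
For odd $n$ they are $2n+2$ and $n+2$.
\end{example}

For even $n$ we always have $G\ge3n+3$. Moreover, $G_{\max}<hn$ if $n=4h$, and
$G_{\max}<(h+2)n$ if $n\in\{8h+2,8h+6\}$ with $h\ge3$.

\begin{lemma}\label{lem:gaps}
\begin{enumerate}
\item The distance between consecutive exceptional runs is $b-1$ or $b$. Among
$n-1$ consecutive such distances, at most one equals $b-1$. Among $z$ consecutive
gaps, at most one is exceptional.
\item Every gap is at least $2n+2$, except for the exceptional gaps when $n$ is odd.
\item Any $z$ consecutive gaps sum to at least $n^2-n-1$, and any $z+1$ consecutive
gaps sum to more than $n^2$.
\item Any four consecutive gaps sum to at most $n^2$.
\item We have $c|\delta|<\alpha$.
\end{enumerate}
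\end{lemma}
\begin{proof}
Item 1 follows from Lemma~\ref{lem:runs}, applied at levels $K$ and $M$, and from
$b-1\ge z$. Items 2 and 4 follow from the values listed above; for $n=14$ use
$3\cdot45+59\le196$. In Item 3 the sum of $z$ gaps is at least $zG-n$. This equals
$n^2-n-1$ for odd $n$, and it exceeds $n^2$ for even $n$ since $3z>n$. One more gap
adds at least $n+2$.

Finally, $|\delta|$ is the density of the singular positions, so $1/|\delta|$ is
the mean gap. For odd $n$ the mean gap is at least $2n+2-n/z>3c$. For even $n$ it
is at least $2n+2\ge3c$. Hence $c|\delta|\le1/3<\alpha$. \qed
\end{proof}

We now describe the decoding $\ww$. Let $Z(r)$ and $O(r)$ be the numbers of zeros
and ones in $u_0\cdots u_{r-1}$. We introduce $z$ \emph{resting cells}, indexed by
$\mathbb Z_z$, and $c$ \emph{moving cells}, indexed by $\mathbb Z_c$. A position $r$
is attached to the resting cell $Z(r)$ if $u_r=0$, and to the moving cell $O(r)$ if
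$u_r=1$.

\begin{lemma}\label{lem:cells}
The next occurrence of the letter $w_r$ is at the next position attached to the
same cell as $r$, with one exception for each defect $\tau$. There, the letter at
$\tau-1$ and the letter at the zero among $\tau,\tau+1$ exchange their cells.
\end{lemma}
\begin{proof}
Put $\iota(r)=r+n$, except that $\iota(\tau)=\tau+n+1$ and $\iota(\tau+1)=\tau+n$
for each defect $\tau$. A non-singular factor of length $n$ has $z$ zeros and $c-1$
ones. Hence $\iota$ sends each zero to the $z$-th next zero and each one to the
$(c-1)$-th next one.

The next position attached to the cell of $r$ is therefore $\iota(r)$ if $u_r=0$.
If $u_r=1$, it is $\iota(r')$, where $r'$ is the position of the next $1$. The next
occurrence of $w_r$ is at $r+n$ or at $r'+n$, respectively. The two answers differ
only at the zero among $\tau,\tau+1$ and at the last $1$ before $\tau$, where they
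are exchanged. By~\eqref{eq:local}, that last $1$ is at $\tau-1$. \qed
\end{proof}

We say that the letter $L_t=w_{\tau_t-1}$ \emph{stops} at defect $t$, and that the
other exchanged letter \emph{starts}. The first resting position of $L_t$ is
\[
\nu_t=\tau_t+n\ \text{ if }s=1,\qquad \nu_t=\tau_t+n+1\ \text{ if }s=-1 .
\]
The first moving position of the starting letter is the other one of $\tau_t+n$ and
$\tau_t+n+1$.

Between two consecutive defects we read $z_1+ez$ zeros and $n_1-z_1+e(c-1)$ ones,
where $e$ is the run. So the resting cell visited by a defect advances each time by
$z_1$, which is coprime to $z$. The moving cell $C_t$ visited by defect $t$
satisfies
\begin{equation}\label{eq:advance}
C_{t+1}-C_t=\begin{cases}
\varepsilon&\text{for an ordinary gap},\\
0&\text{for an exceptional gap, if }s=1,\\
2\varepsilon&\text{for an exceptional gap, if }s=-1.
\end{cases}
\end{equation}

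\begin{corollary}\label{cor:stay}
\begin{enumerate}
\item The letter $L_t$ starts again at defect $t+z$. Meanwhile it occupies the
resting positions $\nu_t,\nu_t+n,\dots$, and there are at least $n-1$ of them.
\item A letter that starts at defect $t$ stops at defect $t+1$ if $s=1$ and the gap
$\tau_{t+1}-\tau_t$ is exceptional. Otherwise it does not stop before defect $t+z+1$.
\end{enumerate}
\end{corollary}
\begin{proof}
The resting cells are visited cyclically with period $z$. The number of positions
in Item 1 is the integer $(\tau_{t+z}-\tau_t+s)/n$, which exceeds $n-2$ by
Lemma~\ref{lem:gaps}. For Item 2, observe that over at most $z$ gaps the cell $C_t$
advances by at most $z+1<c$ steps. \qed
\end{proof}

\section{Repetitions with a short period}\label{sec:short}

Let $(i,P,j)$ be a repetition with $P<n^2$ and $j\le n$. Its \emph{letters} are the
$j$ distinct letters $w_r$, $i\le r<i+j$. The \emph{itinerary} of $w_r$ is the word
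formed by the symbols of $\uu$ at the occurrences of $w_r$ in $[r,r+P)$. If it has
length $\ell$ and contains $\mu$ ones, then by~\eqref{eq:next}
\[
P=\ell n+\Delta,\qquad \mu\le\Delta\le2\mu .
\]
We call $\Delta$ the \emph{shift} of the letter. Note that $\ell<n$ and
$\Delta<2n$. The itinerary begins with $u_r$, and it ends with $0$ if and only if
$u_{r+P-n}=0$.

\begin{lemma}\label{lem:itin}
\begin{enumerate}
\item Every itinerary has the form $0^\lambda1^\mu0^{\lambda'}$. At most one letter
has $\lambda,\mu,\lambda'>0$, and none does if $s=-1$.
\item If $\mu\le c-2$, then $\Delta<n$. If $\mu\ge c$, then $\Delta>n$. For two
letters with the same positive shift, the values of $\mu$ differ by at most one.
\item Among the letters with a given shift, at most one has an itinerary
$1^\mu0^\lambda$ with $\lambda,\mu>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By Corollary~\ref{cor:stay}, a block of zeros between two ones has length at
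least $n-1$, which is impossible as $\ell<n$. If $\lambda,\mu,\lambda'>0$, the
letter starts and stops at two defects in $[i-1,i+P-1]$. This interval spans at
most $z$ gaps by Lemma~\ref{lem:gaps}, so it contains at most one exceptional gap.
Corollary~\ref{cor:stay} now gives the claim.

2. Let $\mu\ge1$. By Lemma~\ref{lem:cells}, each moving position in the itinerary
is the $c$-th next $1$ after the previous one. Thus $\Delta+(\mu-1)n$ is the
distance from a $1$ to the $((\mu-1)c+1)$-th next $1$. Since $n\beta=c-1-\delta$,
we obtain
\[
\Bigl|\,\Delta-n-\frac{\mu(1+\delta)-c+1}{\beta}\Bigr|<1 .
\]
By Item 5 of Lemma~\ref{lem:gaps}, the fraction is below $-1$ for $\mu=c-2$ and
above $1$ for $\mu=c$. It grows by $(1+\delta)/\beta>1$ when $\mu$ grows by one.
All three statements follow.

3. Two such letters have the same $\ell$, so their values of $\lambda$ differ by at
most one. Their first resting positions $\nu_t<\nu_{t'}$ are then less than $2n$
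apart. By Lemma~\ref{lem:gaps}, $n$ is odd, $t'=t+1$ and the gap is exceptional.
So $L_{t'}$ is the letter that starts at defect $t$, and its position in $[i,i+j)$
is at least $\tau_t+n+1$. The position of $L_t$ is at most $\tau_t-1$. This
contradicts $j\le n$. \qed
\end{proof}

\begin{proposition}\label{prop:short}
The sequence $\ww$ has no forbidden repetition with $P<n^2$.
\end{proposition}
\begin{proof}
Suppose that $(i,P,j)$ is one. Shortening it, we may assume that
$j=\lfloor P/n\rfloor+1\le n$. Clearly $j\ge2$.

\emph{Case $P<cn$.} Every shift is smaller than $n$. This follows from
Lemma~\ref{lem:itin} if $\ell\le c-2$, and from $P<cn$ if $\ell=c-1$. So all
letters have $\ell=j-1$ and the same shift. For $j=2$ this
contradicts~\eqref{eq:next}, as $\uu$ avoids $111$.

Let $j\ge3$. The common shift is positive, so $\mu\ge1$ for every letter. If
$j\ge4$, at least two itineraries begin with $1$. By Item 3 of
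Lemma~\ref{lem:itin}, one of them is $1^\ell$, and by Item 2 every letter has
$\mu\ge\ell-1$. Thus, for any $j\ge3$, each itinerary contains at most one zero.

Some itinerary begins with $0$, hence with $01$. So $[i,i+j)$ contains $\tau$ or
$\tau+1$ for a defect $\tau$. By~\eqref{eq:local}, the letters at $\tau-2$ and
$\tau+3$ would have itineraries beginning with $00$. Therefore
$[i,i+j)\subseteq[\tau-1,\tau+2]$. If $j=4$, the letter at $\tau-1$ has itinerary
$100$, a contradiction. If $j=3$, the interval contains $\tau$ and $\tau+1$.
By~\eqref{eq:next} and~\eqref{eq:local}, their shifts are $4$ and $1$ if $s=1$, and
$2$ and $3$ if $s=-1$. This is again a contradiction.

\emph{Case $P\ge cn$.} Now $j\ge c+1\ge10$. The shifts are congruent modulo $n$, so
they take at most two values. Hence at most two itineraries have the form
$1^\mu0^\lambda$ with $\lambda,\mu>0$. At least five itineraries begin with $1$, so
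one of them consists of ones only.

At least $\lfloor j\alpha\rfloor\ge3$ itineraries end with $0$. If $s=1$, this
number is at least $4$: either $n$ is odd and $\alpha>7/15$, or $j\ge13$. By Item 1
of Lemma~\ref{lem:itin}, some itinerary consists of zeros only, and so $n$ divides
$P$. Every positive shift is then equal to $n$, which forces $\mu=c-1$. It follows
that $P=cn$, that $j=c+1$, and that every itinerary is $0^c$ or $1^{c-1}$.

Fix $r\in[i,i+c]$ and consider the $c$ symbols $u_r,u_{r+n},\dots,u_{r+(c-1)n}$. By
Corollary~\ref{cor:stay}, zeros along a progression of difference $n$ come in
blocks of length at least $n-1\ge c$. So if one of these symbols is $0$, then the
first or the last is $0$. The itinerary of $w_r$ is then $0^c$, and all the symbols
are $0$. In any case the $c$ symbols are equal.

Let $D$ be the number of defects in $[i-1,\,i+(c-1)n-2]$. By what we have just
shown, each of them satisfies
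\[
(\tau-i)\bmod n\ \in\ [c+1,\,n-2].
\]
From one defect to the next this residue advances by $n_1<c$, so it cannot jump
over the excluded residues. Hence
\begin{equation}\label{eq:count}
(D-1)n_1\le z-4,\qquad\text{while}\qquad D\ge\lfloor(c-1)n/G_{\max}\rfloor .
\end{equation}
We compare these bounds, using the values of $G_{\max}$ from
Section~\ref{sec:slope}.
\begin{itemize}
\item If $n$ is odd, then $D\ge(n-3)/4$, so $(D-1)n_1\ge z-3$.
\item If $n=4h$ or $n\in\{14,18\}$, then $D\ge2$ and $n_1>z-4$.
\item If $n\in\{8h+2,8h+6\}$ with $h\ge3$, then $D\ge3$ and $2n_1>z$.
\end{itemize}
Each of these contradicts~\eqref{eq:count}.

There remains $n=22$, where $c=14$, $n_1=5$ and $s=\varepsilon=-1$.
Here~\eqref{eq:count} forces exactly two defects $\tau_1,\tau_2$, with residues
$15$ and $20$. The neighbouring defects have residues $10$ and $3$, so
$\tau_0\le i-12$ and $\tau_3\ge i+289$. Three consecutive gaps sum to at most
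$301$, hence $\tau_0=i-12$. The position $i+10$ is then attached to the cell $C_0$.
By~\eqref{eq:advance}, one of the two preceding ones, which lie in $[i+6,i+9]$, is
attached to $C_1$. The letter at that position stops at $\tau_1\le i+103$. Its
itinerary contains both symbols, a contradiction. \qed
\end{proof}

\begin{proposition}\label{prop:medium}
The sequence $\ww$ has no forbidden repetition with $n^2\le P<2n^2-2n$.
\end{proposition}
\begin{proof}
In such a repetition the windows at $i$ and $i+P$ coincide. We shall find two
letters that are moving in the first window and resting in the second, and whose
distances in the two windows differ.

Number the defects so that $\tau_{-1}<i-1\le\tau_0$. For $t\ge0$ write
$C_t=C_0+\varepsilon A_t$, where $A_0=0$ and the increments of $A_t$ are $1$, $0$
or $2$, as in~\eqref{eq:advance}. Let $\mathcal I$ be the set of $t$ such that the
resting period of $L_t$ beginning at $\nu_t$ meets the second window. This means
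that $\nu_t<i+P+n$ and that the last position of this period is at least $i+P$.
The set $\mathcal I$ is an interval with at least $z-1\ge4$ elements.

Put $t_*=\max(1,\min\mathcal I)$. Then $t_*,t_*+1,t_*+2\in\mathcal I$. This is clear
if $t_*=\min\mathcal I$. Otherwise it follows from
$\nu_3\le\tau_{-1}+n^2+n+1<i+P+n$, where we used Item 4 of Lemma~\ref{lem:gaps}.
Let $t<t'$ be the first two indices, starting from $t_*$, at which $A$ exceeds its
previous value. Then $t'\le t_*+2$, and both $t'-t$ and $A_{t'}-A_t$ belong to
$\{1,2\}$. Moreover, $A_{t'}-A_{t_*-1}$ is at most $3$, and at most $2$ if $s=1$.

We claim that $A_{t'}<c$. If not, then $r=t_*-1$ satisfies $A_r\ge c-3$, so
$1\le r<\min\mathcal I$. Hence $\tau_{r+z}<i+P$, and so $\tau_{r+z}-\tau_0\le P$.
If $n$ is odd, then $A_r\ge c-2$, so at least $c-2$ of the first $r$ gaps are
ordinary. This gives
\[
P\ge(c-2)(2n+2)+n^2-n-1=2n^2-n-2 .
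\]
If $n$ is even, then $A_r\ge c-3\ge z$, so $r\ge z-1$. This gives
\[
P\ge(2z-1)(3n+3)-2n\ge2n^2-n-1 .
\]
Both bounds contradict $P<2n^2-2n$, which proves the claim.

By the claim, none of the defects $0,\dots,t-1$ visits $C_t$. So $L_t$ entered this
cell at a position at most $\tau_{-1}+n+1<i+n$, whereas $\nu_t\ge i+n$. The letter
$L_t$ occurs in the second window, hence also in the first, and there its position
$\gamma$ is attached to $C_t$. In the same way, $L_{t'}$ occurs in the first window
at a position $\gamma'$ attached to $C_{t'}$.

A window has at most $c$ moving positions. Therefore
$\varepsilon(O(\gamma')-O(\gamma))$ belongs to $\{1,2\}$ or to $\{1-c,2-c\}$. In the
first case $1\le\varepsilon(\gamma'-\gamma)\le4$. In the second case
\[
n>\varepsilon(\gamma-\gamma')>\frac{c-2}\beta-1=n-1-\frac{1-\delta}\beta>n-4 .
\]
In both cases $\varepsilon(\gamma'-\gamma)$ is congruent modulo $n$ to one of
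$1,2,3,4$.

The second window gives $\gamma'-\gamma\equiv\nu_{t'}-\nu_t\equiv(t'-t)n_1\pmod n$.
If $\varepsilon=1$, then $7\le n_1<2n_1<n$. If $\varepsilon=-1$, then
$n-n_1>n-2n_1\ge8$. So neither $\varepsilon n_1$ nor $2\varepsilon n_1$ is congruent
to one of $1,2,3,4$, a contradiction. \qed
\end{proof}

\section{Repetitions with a long period}\label{sec:first}

Let $\rho$ be the cycle $(z+1\ \,z+2\ \cdots\ k)$, of order $c$. For $1\le I<c$,
the arcs of $\rho^I$ are $[1,z]$ and two arcs of lengths $c-I$ and $I$. Put
\[
y=g^{sz},\qquad d=n-n_1 .
\]
Then $y$ has order $n$ and $y\ne g^{\pm1}$. Also $y^d=g$, because
$zn_1\equiv-s\pmod n$, and $2d\ge n+2$.

\begin{lemma}\label{lem:perm}
The pair $(\sigma(VU^a),\sigma(U))$ is conjugate to $(x,\rho^{-\varepsilon})$.
Moreover, $x^b\rho^{-s}$ is conjugate to $y$ by a power of $x$.
\end{lemma}
\begin{proof}
Let a block of level $K$ begin at $i$. The positions of the window at $i$, together
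with the last $1$ before $i$, are attached to the $k$ cells bijectively. They carry
the $k$ letters, the extra position carrying the missing one. We list these letters
as follows. First come the contents of the resting cells, in the order in which the
coming defects visit them. Then come the contents of the moving cells
$C,C+\varepsilon,\dots,C+(c-1)\varepsilon$. Here $C=O(i)+\mathrm{const}$, and the
constant is chosen so that, when the block is $V$, the cell $C$ is the one visited
by its defect.

We have $u_i\cdots u_{i+n-1}=U$, and the next defect visits the resting cell
$Z(i)+\mathrm{const}$. Hence the list is $f_i\pi$ for a permutation $\pi$
independent of $i$.

Reading a block $U$ leaves the contents of all cells unchanged and decreases $C$ by
one. So it multiplies the list on the right by $\rho^{-\varepsilon}$. Reading
$VU^a$ exchanges the contents of the first resting cell and of $C$. It then moves
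the first resting cell to the end of the resting cells, and increases $C$ by
$\varepsilon$. The result is a cyclic shift of the whole list, that is,
multiplication by $x$. The first statement now follows from~\eqref{eq:state}.

A direct computation gives $x^{c-1}\rho=g^{-z}$, which is the second statement for
$s=-1$. As $c-1\equiv-(z+1)\pmod k$, it also gives
$x^{z+1}\rho^{-1}=x^{z+1}g^zx^{-(z+1)}$, which is the statement for $s=1$. \qed
\end{proof}

\begin{proposition}\label{prop:safe}
Every bispecial factor of $\uu$ of length at least $n-1$ is safe.
\end{proposition}
\begin{proof}
The bispecial factor preceding $B(K,0)$ has length $n-2$, so we must treat the
$B(N,m)$ with $N\ge K$.

For $N\ge M$ we apply Proposition~\ref{prop:tail}. By Definition~\ref{def:slope},
$X_M$ is $U^aV$ or $U^{a-1}VU$. In the free group we have
$X_M^{a_{M+1}+1}X_{M-1}=X_M^bU^\kappa$. By Lemma~\ref{lem:perm}, the pair in
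Condition 2 is conjugate to $(x,x^b\rho^{-s})$, hence to $(x,y)$. Condition 1 is
clear. Condition 3 holds since $2d\ge n+2$ and $q_{M+2}=bG+\kappa n>n^2$.

The remaining factors are the $B(K,m)$, and they have length less than $G_{\max}$.
Let $p$ lie between two occurrences of one of them, with $\sigma(p)=\id$. It is not
a power of $U$, because $a+1<c$. So it has the form~\eqref{eq:form}. If it has $D$
exceptional inner runs, then Lemma~\ref{lem:perm} gives
\begin{equation}\label{eq:first}
x^{J_0}\rho^{-s}x^{J_1}\cdots\rho^{-s}x^{J_D}=\rho^I
\end{equation}
for some $I$. By Lemma~\ref{lem:gaps}, $1\le J_r\le b<k$ for all $r$, and
$J_r\in\{b-1,b\}$ for $0<r<D$. We show that $D\ge d$.

If $D=0$, the left side of~\eqref{eq:first} has no fixed point, unlike $\rho^I$. If
$D=1$, we compare arcs. The only arc of length $z$ of $\rho^{\pm1}$ is $[1,z]$, and
this is also an arc of $\rho^I$. Hence $k$ divides $J_1$, which is impossible.

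Let $2\le D<d$. At most one of $J_1,\dots,J_{D-1}$ equals $b-1$. By
Lemma~\ref{lem:perm}, up to powers of $x$ on both sides, the left side
of~\eqref{eq:first} is
\[
y^D\qquad\text{or}\qquad y^{D_1}x^{-1}y^{D_2},\quad D_1,D_2\ge1,\quad D_1+D_2=D .
\]
Since $D\not\equiv0,\pm1\pmod n$, the permutation $y^D$ has three arcs, none of
length $z$. Since $D_1$, $D_2$ and $D$ are all smaller than $d$, the second
permutation has at least four breaks by Lemma~\ref{lem:breaks}. Neither description
fits a power of $\rho$.

Thus $D\ge d$, and $p$ has at least $(d-1)z$ inner runs. Each of them contributes
the corresponding gap to $|p|$. Any $z\ge5$ consecutive gaps sum to at least
$2G_{\max}+2n$, since two of them are at least $G_{\max}-n$ each and three others
sum to more than $4n$. As $d-1\ge n/2$, we obtain $|p|\ge n(G_{\max}+n)$. \qed
\end{proof}

\section{Threshold sequences with a Sturmian encoding}

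Let $\alpha_k$ be given by Definition~\ref{def:slope} for $k\ge15$, and put
\[
\alpha_6=[0;2,1,1,1,4,1,1,3,\overline{1,3,1,4}].
\]

\begin{theorem}\label{thm:main}
Let $k=6$ or $k\ge15$. The decoding over $k$ letters of the standard Sturmian
sequence of slope $\alpha_k$ has critical exponent $k/(k-1)$.
\end{theorem}
\begin{proof}
Any zero of $\uu$ gives a repetition with $P=n$ and $j=1$, so $E(\ww)\ge k/(k-1)$.
Let $k\ge15$. By Propositions~\ref{prop:short} and~\ref{prop:medium}, a forbidden
repetition has $P\ge2n^2-2n$, and hence $j\ge2n-1$.
Proposition~\ref{prop:reduction} then gives a bispecial factor of length at least
$n-1$ that is not safe, contradicting Proposition~\ref{prop:safe}. The case $k=6$
is proved in the Appendix. \qed
\end{proof}

Combining this with the results of~\cite{MNC} for $k=5$ and $7\le k\le14$, we
obtain the complete answer.

\begin{corollary}
Let $k\ge5$. A $k$-ary threshold sequence with a Sturmian Pansiot encoding exists
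if and only if $k\ge6$.
\end{corollary}

The first slopes are listed in Table~\ref{tab:slopes}.

\begin{table}
\centering
\setlength{\tabcolsep}{8pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|}
\hline
$k$ & $\alpha_k$ & $E(\ww)$\\ \hline\hline
$6$ & $[0;2,1,1,1,4,1,1,3,\overline{1,3,1,4}]$ & $6/5$\\ \hline
$15$ & $[0;2,1,4,3,8,\overline{1,12,1,13}]$ & $15/14$\\ \hline
$16$ & $[0;2,7,1,1,6,\overline{1,13,1,14}]$ & $16/15$\\ \hline
$17$ & $[0;2,3,2,2,1,7,\overline{1,14,1,15}]$ & $17/16$\\ \hline
$18$ & $[0;2,8,1,1,7,\overline{1,15,1,16}]$ & $18/17$\\ \hline
$19$ & $[0;2,1,1,3,3,1,6,\overline{1,16,1,17}]$ & $19/18$\\ \hline
\end{tabular}
\medskip
\caption{Slopes of Sturmian encodings of threshold sequences.}\label{tab:slopes}
\end{table}

The partial quotients of $\alpha_k$ grow with $k$. We do not know whether suitable
slopes can be found with partial quotients bounded independently of $k$. We also do
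not know whether the set of suitable slopes has positive Hausdorff dimension for
every $k\ge6$.

\section{Appendix}

In this appendix $k=6$, $n=5$ and $\alpha=\alpha_6$. We have $X_3=10110$ and
$X_4=10110101$, and $(q_3,\dots,q_7)=(5,8,37,45,82)$. The bispecial factors shorter
than $B(7,0)$ are those of lengths $0,1,3,6$, the factors $B(4,m)$ of length $8m+11$
for $0\le m\le4$, and $B(6,0)$ of length $80$. We write a permutation as the list
of its values.

\subsection*{The factors $B(4,m)$}

One computes $\sigma(X_4)=354261$ and $\sigma(X_3)=621354$. Renaming
$2,5,6,1,3,4$ as $1,\dots,6$ conjugates this pair to $(x,\zeta)$, where
$\zeta=126345$. The runs of level $4$ are $4$ and $5$, and their sequence avoids
$44$ and $555$.

Let $p$ lie between two occurrences of $B(4,m)$, with $\sigma(p)=\id$. We must show
that $|p|\ge40m+80$. Since $x$ has order $6$, the word $p$ has the
form~\eqref{eq:form}. The product $x^{e_1}\zeta\cdots x^{e_{T-1}}\zeta$ must then
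belong to $\zeta^{-1}\langle x\rangle$, so its list must be a cyclic shift of
$124563$. The possible products for $T\le5$ are the following.
\[
\begin{array}{r|c@{\qquad}r|c@{\qquad}r|c}
\text{none}&123456& 55&463152& 4545&245163\\
4&564123& 454&416352& 4554&265134\\
5&615234& 455&134526& 5454&264531\\
45&352641& 545&531426& 5455&652314\\
54&342615& 554&521463& 5545&356214
\end{array}
\]
None of them is such a shift. Hence $T\ge6$ and
$|p|\ge8m+5+3\cdot37+2\cdot45=8m+206$. This suffices for $m\le3$. For $m=4$ the only
candidate shorter than $240$ has $I_0=4$, $I_1=0$ and inner runs $45454$. Its
permutation is $345612\ne\id$. So all $B(4,m)$ are safe.

\subsection*{The factors $B(N,m)$ with $N\ge6$}

The pair $(\sigma(X_5),\sigma(X_6))$ is conjugate to $(x^4\zeta,x^5\zeta)$. Hence
$(\sigma(X_7),\sigma(X_6))$ is conjugate to $(342615,615234)$. Renaming
$1,3,2,4,6,5$ as $1,\dots,6$ turns this pair into $(x,\chi)$, where $\chi=561342$.
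We have $x^4\chi=g^2$. So Proposition~\ref{prop:tail} applies with $M=7$, $y=g^2$
and $d=3$, as $(a_8-2)q_7=82\ge25$. All $B(N,m)$ with $N\ge7$ are therefore safe.

Now let $p$ lie between two occurrences of $B(6,0)$, with $|p|<425$. It consists of
at most ten blocks $X_6$ and $X_5$. Recall that $X_7=X_6X_5$ and that the runs of
level $7$ are $3$ and $4$. If no two consecutive blocks of $p$ equal $X_6$, then
$\sigma(p)$ is conjugate to
\[
x^J\chi^e,\qquad 0\le J\le4,\quad |e|\le1,\quad (J,e)\ne(0,0).
\]
This is not the identity. If there is exactly one such pair of blocks, then
$\sigma(p)$ is conjugate to
\[
x^J\chi x^{J'}\chi^e,\qquad 0\le J'\le4,\quad |e|\le1,\quad (J',e)\ne(0,-1).
\]
In cyclic order, the arcs of $\chi$ have lengths $3,2,1$ and those of $\chi^{-1}$
have lengths $3,1,2$. So this is not the identity either. If there are two such
pairs, then $p$ is $X_6X_7^3X_6^2$, possibly with one block $X_5$ added at one end.
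Then $\sigma(p)$ is conjugate to $x^3\chi^3=x^3\chi^{-1}$ or to $x\chi x^3\chi$,
and both have just been excluded. Hence $B(6,0)$ is safe.

\subsection*{Short repetitions}

By Proposition~\ref{prop:reduction}, a forbidden repetition now has $j\le11$, and
so $P<55$. It has $j\ge3$ by~\eqref{eq:next}. Up to a renaming of letters, it is
determined by a factor of $\uu$ of length at most $60$. Every factor shorter than
$q_7=82$ occurs in $X_7^2$, which is a prefix of $\uu$, at a position below $82$.
It is therefore enough to inspect $w_0\cdots w_{145}$:
\[
\begin{array}{r|ccccc}
0&1234562135&4261534625&1364215634&1253614235&6413254631\\
50&2456134251&6324156234&5126354162&5346123564&1326543125\\
100&6341526435&1246315426&1352416325&1462354126&345162
\end{array}
\]
In this word, two occurrences of a factor of length $3$ at distance less than $55$
are at distance $39$ or $48$. For distance $39$, the first occurrence is at one of
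the positions $18$, $25$, $63$, $70$, $100$. For distance $48$, it is at one of the
positions $3$, $31$, $37$ to $42$, $48$, $76$, $85$. Thus $j\le3$ when $P=39$, and
$j\le8$ when $P=48$. In both cases $5j\le P$. So $\ww$ has no forbidden repetition,
and $E(\ww)=6/5$.

\end{document}
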